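\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\title{Quantitative Floer Compactness and Torsion in Symplectic Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\step}[2]{\medskip\noindent\emph{\underline{Step #1}} (#2)}
\begin{document}
\maketitle
\begin{abstract}
We make Floer's compactness theorem quantitative for the symplectic homology of an arbitrary Liouville domain, as the action level tends to infinity. It follows that the persistent torsion in integral symplectic homology grows at most doubly exponentially in the action, with inner exponent at most the topological entropy of the Reeb flow. This bound is attained. We also give an example in which the order of a single class grows doubly exponentially.
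\end{abstract}
\tableofcontents

\section{Introduction}
Let $(W,\lambda)$ be a Liouville domain and let $h$ be the topological entropy of the Reeb flow on $\partial W$. We assume nothing about nondegeneracy or about $c_1(W)$. The symplectic homology of $W$ below action $L$ is computed by a complex whose generators are periodic orbits and whose differential counts Floer trajectories. Gromov--Floer compactness shows that these counts are finite, but it does not say how large they are.

For closed curves of genus $0$, Gromov compactness was made quantitative by Swaminathan \cite{Swa}, and bounds on Gromov--Witten invariants appear in \cite{McL,Iri}. Floer theory has an additional difficulty, since energy does not control the size of a trajectory. A cylinder of energy $L$ may drift for an exponentially long time among exponentially many almost periodic orbits. In this article, we overcome this difficulty and deduce a sharp bound on torsion.

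\subsection{Setup}
Write $\SH^{<L}$ for the symplectic homology of $W$ in action $<L$, with coefficients in $\bZ$, summed over all free homotopy classes \cite{Vit}. We ignore gradings.
\begin{definition}
For $L,\delta>0$, the \textbf{\emph{persistent torsion}} $t(L,\delta)$ is the order of the image of the torsion subgroup of $\SH^{<L}$ under the natural map
\begin{align}\label{structure}
\SH^{<L}\to\SH^{<L+\delta}.
\end{align}
An \textbf{\emph{$(L,\delta)$-model}} is a free abelian group $C$ with a finite basis and a differential $\partial$, such that \eqref{structure} factors through $H(C,\partial)$. Its \textbf{\emph{size}} is the sum of the absolute values of the matrix entries of $\partial$.
\end{definition}
Passing from $L$ to $L+\delta$ is the integral counterpart of discarding the short bars of a barcode.

\subsection{Main results}
Both theorems are proved in \S\ref{last}.
\begin{theorem}\label{main}
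For every $\varepsilon>0$, there is $c>0$ with the following property. For all sufficiently large $L$, there is an $(L,e^{-cL})$-model $(C,\partial)$ such that
\begin{enumerate}[\normalfont(i)]
\item the rank of $C$ is at most $e^{(h+\varepsilon)L}$, and
\item $\partial$ counts the rigid solutions of a perturbed Floer equation, and the total number of these solutions, counted without signs, is at most $\exp(e^{\varepsilon L})$.
\end{enumerate}
Consequently, for every $\delta>0$, we have
\begin{align}\label{main-ineq}
\limsup_{L\to\infty}\frac1L\log\log\big(2+t(L,\delta)\big)\le h.
\end{align}
\end{theorem}

\begin{theorem}\label{examples}
Let $W$ be the unit disc cotangent bundle of a closed Riemannian manifold $Q$.
\begin{enumerate}[\normalfont(i)]
\item If $Q$ is the product of an orientable hyperbolic surface with the round $\bR P^3$, then $h=1$ and \eqref{main-ineq} is an equality.
\item There is a closed $8$-manifold $Q$ such that, for every metric, there is $c>0$ with the following property. For all large $L$, the group $\SH^{<L}$ contains a torsion class whose image in the full symplectic homology has order at least $\exp(e^{cL})$.
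\end{enumerate}
\end{theorem}

\begin{remark}
Lower bounds for entropy in terms of \emph{ranks} of Floer groups are well known; see for instance \cite{MS}. The closest results to ours are the upper bounds for barcode entropy of \c Cineli, Ginzburg and G\"urel \cite{CGG} and, for Reeb flows, of Fender, Lee and Sohn \cite{FLS}. See \cite{survey} for a survey. Their argument, which combines Yomdin's theorem with a Crofton inequality, essentially gives Theorem \ref{main}(i) on its own. It gives no information on the differential, and hence none on torsion, since a complex of rank $2$ can have torsion of any order. The content of Theorem \ref{main} is that (i) and (ii) hold for the same complex. For earlier work on torsion in loop space homology, see \cite{Ani}.
\end{remark}

\begin{remark}
The proof has two parts. First, we cut a loop of length $L$ into $M$ pieces and regard it as a path in the $M$-fold product. On the product, we choose a small Hamiltonian perturbation for which every orbit is nondegenerate by a margin $e^{-O(L/M)}$, with an implied constant independent of $M$. This is in the spirit of Donaldson's quantitative transversality \cite{Don}, and rests on Yomdin's ideas \cite{Yom83,Yom87}. Second, we bound the logarithm of the number of trajectories by a fixed power of the inverse margin. For this we cover a universal moduli space by an Arzel\`a--Ascoli net, as in \cite{Swa}, and apply the coarea formula. Long necks contribute little because they make the Jacobian exponentially small.
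\end{remark}

\begin{remark}
The result has three limitations. Exactness is used in an essential way. The perturbation in Theorem \ref{main}(ii) depends on the whole loop, like those of Salamon and Weber \cite{SW}, and we do not prove the same count for a perturbation of the almost complex structure alone. Finally, although \eqref{main-ineq} is sharp, we do not know whether the bound in (ii) can be lowered to $e^{O(L)}$.
\end{remark}

\section{Preparation}
\subsection{Notation}
Let $X=W\cup([1,\infty)\times\partial W)$ be the completion, with radial coordinate $r$, symplectic form $\omega=d\lambda$ and dimension $2n$. Put $X(R)=W\cup\{r\le R\}$. Fix a compatible almost complex structure $J$ with $dr\circ J=-\lambda$ for $r\ge1$, and use the metric $\omega(\cdot,J\cdot)$. The Hamiltonian vector field $Z$ of a function $H$ is defined by $\omega(Z,\cdot)=-dH$, and the action of a loop is $\int\gamma^*\lambda-\int H\,dt$.

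Fix $0<\epsilon<1$. Let $H$ vanish on $W$ and equal $\vartheta(r)$ for $r\ge1$, where $\vartheta''>0$ on $(1,2)$ and $\vartheta'=1+\epsilon$ on $[2,\infty)$. Let $\varphi^t$ be its flow. Differentiating the flow equation gives a constant $c_0\ge1$ such that, for all $j\ge1$,
\begin{align}\label{flow}
\|\varphi^t\|_{C^j(X(7))}\le C_je^{jc_0|t|}.
\end{align}
Every ergodic measure of $\varphi^t$ is carried by a fixed point or by a level set of $r$. By the variational principle, the entropy of $\varphi^t$ on $X(7)$ is therefore $h'=(1+\epsilon)h$.

Set $A(r)=r\vartheta'(r)-\vartheta(r)$, and $A=0$ on $W$. This function is strictly increasing on $[1,2]$ and constant on $[2,\infty)$. For $0<\tau<(1+\epsilon)L$, define $a_L(\tau)=LA(r)$, where $L\vartheta'(r)=\tau$. Then $a_L'(\tau)=r\ge1$. When neither $\tau$ nor $(1+\epsilon)L$ is a Reeb period, there is a standard isomorphism
\begin{align}\label{SH-HF}
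\HF^{<a_L(\tau)}(LH)\cong\SH^{<\tau},
\end{align}
compatible with increasing $\tau$. See \cite{Vit} and \cite[\S3]{CGGM}; it is constructed from continuation maps and holds over any coefficient ring. The Reeb periods form a closed set of measure zero.

\subsection{Two estimates of Yomdin type}
\begin{lemma}[Covering orbit segments]\label{yomdin}
There is a constant $C$ such that, for all $T\ge0$ and $0<\rho\le1$, the set $X(7)$ is covered by at most $C\rho^{-2n}e^{(h'+\epsilon)T}$ subsets $E$ with $\operatorname{diam}\varphi^t(E)\le\rho$ for all $0\le t\le T$.
\end{lemma}
\begin{proof}
We use the Yomdin--Gromov reparametrization theorem \cite{Yom87,Gro,Buz} in the following form. Let $f$ be a $C^\infty$ self-map of a closed manifold. For all sufficiently small $\epsilon_0$, each $(k,\epsilon_0)$ Bowen ball is covered by the images of at most $Ce^{\epsilon k/2}$ maps $\psi$ from the unit cube, such that $f^j\circ\psi$ is $1$-Lipschitz for $0\le j\le k$.

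Apply this to $\varphi^1$ on the double of $X(7)$, with $k=\lceil T\rceil$. By the definition of entropy, $Ce^{(h'+\epsilon/2)k}$ Bowen balls cover this manifold. Now subdivide each unit cube into cubes of side $\rho/C$.
\end{proof}

\begin{lemma}[Quantitative Sard lemma]\label{sard}
Let $D\ge1$, $s\ge2$ be integers and let $\Lambda\ge P\ge2$. Write $I_a=[-a,a]^D$. Suppose that $f_1:I_8\to\bR^D$ and $f_2:I_8\times I_8\to\bR^D$ have $C^s$ norms at most $\Lambda$. Put
\begin{align}
g(y)=f_2(y,f_1(y)),\qquad U=I_7\cap f_1^{-1}(I_7).
\end{align}
Call a vector $v$ in the unit ball of $\bR^D$ \textbf{\emph{good}} if
\begin{enumerate}[\normalfont(a)]
\item $\|dg(y)^{-1}\|\le P$ for every $y\in U$ with $|g(y)-v|\le1/P$, and
\item $g(y)=v$ has at most $P$ solutions in $U$.
\end{enumerate}
The vectors which are not good have measure at most $C(D,s)\Lambda^{10D/(s-1)}/P$.
\end{lemma}
\begin{proof}
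The proof is given in Appendix \ref{sard-appx}.
\end{proof}

\section{Uniformly nondegenerate Hamiltonians}
\subsection{Folding}
Fix an integer $q\ge3$ and a positive multiple $M$ of $q$. Given $L$, put
\begin{align}
\ell=L/M,\qquad P=e^\ell,\qquad b_0=a_L(L).
\end{align}
\begin{definition}\label{moderate}
A positive quantity depending on $L$ is \textbf{\emph{moderate}} if it is at most $P^c$ for all large $L$, where $c$ depends only on $(W,\lambda,J,H,q)$ and \emph{not on $M$}. It is \textbf{\emph{moderately small}} if its reciprocal is moderate. We write $x\lesssim y$ if $x\le\mu y$ for some moderate $\mu$.
\end{definition}
\begin{remark}[Dependence of constants]
We always take $L$ large in terms of $M$. The letter $C$ denotes constants which may depend on $M$ but not on $L$. Such constants are moderate, and so is $L$. In particular, the dimension of $X^M$ is harmless as long as it does not enter an exponent of $P$.
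\end{remark}

Let $Y=X^M$ and $Y(R)=X(R)^M$, with the product structures, still denoted $\lambda,\omega,J$. Let $\sigma(y_1,\dots,y_M)=(y_2,\dots,y_M,y_1)$. A \textbf{\emph{twisted loop}} is a map $\gamma:\bR\to Y$ with $\gamma(t+1)=\sigma\gamma(t)$. It is determined by its first component $\gamma_1$, which is an arbitrary $M$-periodic loop in $X$. Data on $Y$ will be specified for $t\in[0,1]$ and extended using $\sigma$, and norms are taken over $t\in[0,1]$. For Floer theory on twisted loops see \cite{DS}; this way of folding an iterate is familiar from \cite{Sei}.

Fix a smooth function $\chi\ge0$ with support $[0,1]$ and integral $1$, and define
\begin{align}
G_t(y)=2\ell\chi(2t)\sum_{i=1}^MH(y_i).
\end{align}
Under $\gamma\mapsto\gamma_1$, the Floer equation of $G$ becomes that of a time reparametrization of $LH$. Thus, $G$ and $LH$ have the same filtered Floer homology. We will add to $G$ a Hamiltonian $K_t$ supported in $[\frac12,1]\times Y(4)$, which need not split. Wherever $r(u_1)>4$, the first component $u_1$ of a Floer trajectory still solves the unperturbed equation. The maximum principle therefore applies as usual.

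Let $Z_t$ and $\cA$ be the vector field and the action functional of $G+K$. The $L^2$ gradient of $\cA$, and the asymptotic operator at an orbit $x$, are
\begin{align}
\nabla\cA(\gamma)=-J(\dot\gamma-Z_t(\gamma)),\qquad \mathsf A_x\xi=J(\nabla_t\xi-\nabla_\xi Z_t).
\end{align}
Let $\cO$ be the set of twisted periodic orbits of action $<b_0+2$. Embed $X$ in a Euclidean space, and hence $Y$ in its $M$-th power, and define
\begin{align}
d(\gamma)=\inf_{x\in\cO}\|\gamma-x\|_{L^2}.
\end{align}

\subsection{Choice of the Hamiltonian}
\begin{proposition}\label{hamiltonian}
For large $L$, there are a moderate number $\mu\ge1$ and a Hamiltonian $K$ as above, with $|K|+|dK|\le P^{-2}$ and with moderate $C^6$ norm, such that the following hold.
\begin{enumerate}[\normalfont(i)]
\item Each $x\in\cO$ lies in $Y(3)$ and has action at least $-1$. Moreover,
\begin{align}\label{orbit-count}
|\cO|\le C\exp\Big(\big(h'+\epsilon+\tfrac{4nc_0}q+\tfrac1M\big)L\Big).
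\end{align}
\item We have $\|\xi\|_{H^1}\le\mu\|\mathsf A_x\xi\|_{L^2}$ for all $x\in\cO$ and all $\xi$. Distinct elements of $\cO$ are at $L^2$ distance at least $1/\mu$.
\item Every twisted loop $\gamma$ in $Y(6)$ with $\cA(\gamma)\le b_0+1$ satisfies
\begin{align}\label{gradient}
\|\nabla\cA(\gamma)\|_{L^2}\ge\mu^{-1}\min\{1,d(\gamma)\}.
\end{align}
\end{enumerate}
\end{proposition}
Here $dK$ is the differential in the $Y$ variable. The proof has four steps. Throughout, we set
\begin{align}
\rho=P^{-2c_0},\qquad\alpha=\rho^q,\qquad D=2nM.
\end{align}

\step1{A random perturbation}
Fix finitely many Darboux charts in the interior of $Y(4)$, together with compact subsets of them which cover $Y(3)$. Cover these subsets by grid cubes $B=z_B+[-\rho,\rho]^D$, which we call cells. Write $aB$ for the dilation of $B$ by $a$ about its centre. Each $20B$ meets at most $C$ others. We can therefore colour the cells with $N\le C$ colours so that cells of the same colour have disjoint dilations $20B$.

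Choose vectors $v_B$ independently and uniformly in the unit ball of $\bR^D$. Take the affine function which vanishes at $z_B$ and has Hamiltonian vector field $\alpha v_B$. Multiply it by a rescaled fixed cutoff, equal to $1$ on $3B$ and supported in $4B$, and call the result $K_B$. Then
\begin{align}\label{KB}
|\nabla^jK_B|\le C_j\alpha\rho^{1-j}\qquad(j\ge0).
\end{align}
Let $\psi_i$ be the time-one map of the sum of the $K_B$ of colour $i$. Let $K_t$ run these $N$ flows one after another during $[\frac12,1]$. The asserted bounds on $K$ follow from \eqref{KB}. Each $\psi_i$ moves points by at most $C\alpha$, and is the translation by $\alpha v_B$ on $2B$ if $B$ has colour $i$.

Put $\Psi=(\varphi^\ell)^{\times M}\circ\sigma^{-1}$. The map $x\mapsto x(\frac12)$ identifies twisted periodic orbits with fixed points of
\begin{align}
F=\Psi\circ\psi_N\circ\dots\circ\psi_1.
\end{align}

\step2{Uniform transversality}
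The vectors $v_B$ can be chosen so that the following statements hold.
\begin{enumerate}[(a)]
\item Each cell contains at most $P$ fixed points of $F$, and $(1-dF)^{-1}$ has moderate norm at each of them.
\item There is a moderate $\mu_0$ such that every $z\in Y(3)$ with $\dist(Fz,z)\le\mu_0^{-1}$ lies within $\mu_0\dist(Fz,z)$ of a fixed point.
\end{enumerate}
\begin{proof}
Let $B$ have colour $i$. Put $\psi_-=\psi_{i-1}\circ\dots\circ\psi_1$ and $\psi_+=\psi_N\circ\dots\circ\psi_{i+1}$. The map $\psi_i\psi_-$ conjugates $F$ to
\begin{align}
F_B=\psi_i\circ\psi_-\circ\Psi\circ\psi_+.
\end{align}
If $\Psi(9B)$ misses $9B$, then $F$ moves every point of $B$ by at least $\rho/C$, and there is nothing to arrange for this cell. Otherwise $\Psi(9B)$ lies in the chart of $B$, since its diameter is at most $C\rho^{1/2}$ by \eqref{flow}. Using the coordinates $z=z_B+\rho y$ and $z'=z_B+\rho y'$, define
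\begin{align}
f_1(y)=\rho^{-1}\big(\Psi\psi_+(z)-z_B\big),\qquad f_2(y,y')=\alpha^{-1}\big(z-\psi_-(z')\big).
\end{align}
In the rescaled coordinates, all derivatives of $\psi_\pm$ are bounded independently of $L$, by \eqref{KB}. The same holds for $y\mapsto\Psi(z_B+\rho y)$, by \eqref{flow}. Thus, for any fixed $s$, the $C^s$ norms of $f_1$ and $f_2$ are at most $C_s/\rho$ and $C_s\rho/\alpha$. Both are at most $\Lambda=1/\alpha$ for large $L$. With $g$ as in Lemma \ref{sard}, we have
\begin{align}\label{FB}
z-F_B(z)=\alpha\big(g(y)-v_B\big)
\end{align}
whenever $z$ and $F_B(z)$ lie in $\frac32B$, and in that case $y\in U$.

The map $g$ does not depend on $v_B$. Choose $s$, depending on $M$ but not on $L$, so that $\Lambda^{10D/(s-1)}\le P^{1/2}$. By Lemma \ref{sard}, the event that $v_B$ is not good has probability at most $CP^{-1/2}$. This event depends only on those $v_{B'}$ for which $4B'$ meets $9B$, so it shares variables with at most $C$ other such events.

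The Lov\'asz local lemma \cite{EL} says that finitely many events of probability at most $p$, each sharing variables with at most $k\ge1$ others, can be avoided simultaneously if $4pk\le1$. For large $L$, we can therefore make every $v_B$ good. Now (a) follows from \eqref{FB}. Since $g$ has $C^2$ norm at most $C\Lambda^3$, which is moderate, Newton's method applied to $g-v_B$ gives (b).
\end{proof}

\step3{Almost periodic loops}
Assertions (ii) and (iii), and the first sentence of (i), hold.
\begin{proof}
Let $\gamma$ be an orbit, or a twisted loop in $Y(6)$ with $\|\nabla\cA(\gamma)\|_{L^2}\le P^{-1}$. The flow of $H$ preserves $r$, and $|K|+|dK|\le P^{-2}$. So, setting $r=1$ on $W$, the function $r\circ\gamma_1$ has oscillation $o(1)$ as $L\to\infty$. Moreover, $\cA(\gamma)$ is within $o(1)$ of $L$ times a weighted average of $A(r(\gamma_1))$. In particular, $\cA(\gamma)\ge-1$. If $\gamma$ leaves $Y(3)$, then $\cA(\gamma)=LA(2)+o(1)$. This exceeds $b_0+2$, because $b_0=LA(r_0)$ for a fixed $r_0<2$.

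The linearized flow of $Z_t$ over a unit time interval has moderate norm. Solving $\mathsf A_x\xi=\zeta$ by variation of constants and using Step 2(a) gives the estimate in (ii). Since $F$ has moderate $C^2$ norm, its fixed points in $Y(3)$ are separated by a moderately small distance. By Gr\"onwall's inequality, the corresponding orbits remain so separated at all times.

For (iii), we may assume that $\|\nabla\cA(\gamma)\|_{L^2}$ is below any prescribed moderately small number. Then $\gamma$ lies in $Y(3)$, and Gr\"onwall's inequality gives $\dist(Fz,z)\lesssim\|\nabla\cA(\gamma)\|_{L^2}$ for $z=\gamma(\frac12)$. By Step 2(b), there is an orbit $x$ with $\|\gamma-x\|_{H^1}\lesssim\|\nabla\cA(\gamma)\|_{L^2}$. Its action is less than $b_0+2$, so $x\in\cO$.
\end{proof}

\step4{Counting orbits}
The estimate \eqref{orbit-count} holds.
\begin{proof}
Let $z=(z_1,\dots,z_M)\in Y(3)$ be a fixed point of $F$. Then $z_{i+1}$ is the image under $\varphi^\ell$ of a point within $C\alpha$ of $z_i$. As $\varphi^\ell$ is $C\rho^{-1/2}$-Lipschitz, we get
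\begin{align}
\dist(z_{i+j},\varphi^{j\ell}z_i)\le C\alpha\rho^{-q/2}\le\rho\qquad(0\le j\le q).
\end{align}
Divide the coordinates into $M/q$ consecutive blocks of length $q$. Apply Lemma \ref{yomdin}, with $T=q\ell$, to the first coordinate of each block. It follows that these fixed points lie in at most
\begin{align}
\big(C\rho^{-2n}e^{(h'+\epsilon)q\ell}\big)^{M/q}
\end{align}
sets of diameter at most $C\rho$. Each such set meets at most $C$ cells, and each cell contains at most $P=e^{L/M}$ fixed points. Since $\rho^{-2n}=e^{4nc_0\ell}$, this gives \eqref{orbit-count}.
\end{proof}

\section{Counting trajectories}
Fix $K$ as in Proposition \ref{hamiltonian}, and fix a number $b\in[b_0,b_0+\frac12]$ which is not the action of an orbit.

\subsection{The perturbed Floer equation}
We will choose three moderately small numbers $\nu,w,\kappa$, in this order, with $10\nu<1/\mu$ and $1/w\in\bZ$. Let $\beta_0:\bR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define $\beta(\gamma)=\beta_0(d(\gamma)/\nu)$. This is a smooth function of $\gamma$, since the nearest orbit is unique when $d(\gamma)\le4\nu$.

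Let $E_i$ be the gradients on $Y$ of the Euclidean coordinate functions, multiplied by a cutoff which equals $1$ on $Y(5)$ and is supported in $Y(6)$. Define
\begin{align}
V_{ijk}(a,t,y)=\chi(a/w-j)\,\chi(t/w-k)\,E_i(y),
\end{align}
where $j,k$ are integers with $[jw,(j+1)w]\subset[-2,b_0+1]$ and $0\le k<1/w$. The number $m$ of triples $(i,j,k)$ is moderate. For $p\in(-1,1)^m$, put $V_p=\kappa\sum p_{ijk}V_{ijk}$.

\begin{definition}
A \textbf{\emph{$p$-trajectory}} is a smooth family $u_s=u(s,\cdot)$ of twisted loops which converges, as $s\to\pm\infty$, to orbits of action $<b$, and which solves
\begin{align}\label{floer}
\partial_su+J(\partial_tu-Z_t(u))=\beta(u_s)\,V_p(\cA(u_s),t,u).
\end{align}
We write $a(s)=\cA(u_s)$ and $d(s)=d(u_s)$. A time $s$ is \textbf{\emph{active}} if $d(s)\ge\nu$.
\end{definition}
Equation \eqref{floer} is invariant under translation in $s$, and it is the usual Floer equation near the orbits. Let $\mathsf D$ be the linearization of its left side at $u$, and let $\mathsf R$ be that of its right side, both taken with the Levi-Civita connection. Put $\mathsf D_u=\mathsf D-\mathsf R$.

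\begin{lemma}[A priori estimates]\label{apriori}
There is a moderately small $\nu$ such that the following holds for every moderately small $w$, provided $\kappa$ is below a moderately small threshold depending on $w$. Every $p$-trajectory $u$ has the properties below, with moderate bounds independent of $w,\kappa,p,u$.
\begin{enumerate}[\normalfont(i)]
\item The image of $u$ lies in $Y(5)$, and $\|u\|_{C^4}$ is moderate.
\item We have $a'(s)\ge\frac12\|\nabla\cA(u_s)\|^2_{L^2}$. The set $\{d\ge\nu/2\}$ is covered by a moderate number of unit intervals.
\item If $\xi$ is supported over $\{d\le4\nu\}$, then $\|\xi\|_{H^1}\le2\mu\|\mathsf D^*\xi\|_{L^2}$.
\item If $s$ is at distance $T\ge1$ from the active times, and $x\in\cO$ is the orbit nearest to $u_s$, then $u-x$ and its derivatives of order $\le2$ are bounded at time $s$ by $\mu'e^{-T/\mu'}$, with $\mu'$ moderate.
\end{enumerate}
\end{lemma}
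\begin{proof}
The proof is given in Appendix \ref{apriori-appx}.
\end{proof}
By (ii), a nonconstant trajectory joins two distinct orbits, and so it has active times. We also have
\begin{align}
\mathsf R\xi=d\beta(\xi_s)V_p+\beta\,\langle\nabla\cA(u_s),\xi_s\rangle_{L^2}\,\partial_aV_p+\beta\,\nabla_\xi V_p.
\end{align}
Thus, $\mathsf R$ commutes with multiplication by functions of $s$, vanishes outside the active times, and has norm $\lesssim\kappa$ on $L^2$ and on $H^1$. In particular, it is compact from $H^1$ to $L^2$, and $\mathsf D_u$ is Fredholm with the same index as $\mathsf D$.

\subsection{Uniform surjectivity}
Define $\Pi:L^2(u^*TY)\to\bR^m$ by
\begin{align}
(\Pi\eta)_{ijk}=\iint\beta(u_s)\,\langle\eta,V_{ijk}(a(s),t,u)\rangle\,ds\,dt.
\end{align}
The linearization of \eqref{floer} in the pair $(p,u)$ is $\mathsf L(\dot p,\xi)=\mathsf D_u\xi-\kappa\Pi^*\dot p$.

\begin{proposition}\label{surjective}
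We can choose $w$ and $\kappa$ moderately small so that, at every nonconstant $p$-trajectory, $\mathsf L:\bR^m\oplus H^2\to H^1$ has a right inverse of moderate norm.
\end{proposition}
\begin{proof}
Let $\eta\in H^1$ and $S=\{d\ge3\nu\}\times[0,1]$. Unmarked norms are $L^2$ norms. Until $w$ is chosen, implied constants are independent of $w$ and $\kappa$. By Lemma \ref{apriori}(i), we have the elliptic estimate
\begin{align}\label{e1}
\|\eta\|_{H^1}\lesssim\|\mathsf D^*\eta\|+\|\eta\|.
\end{align}
The function $d(s)$ has moderate Lipschitz constant. Let $\zeta$ be a cutoff function of $d(s)$, equal to $1$ for $d\le3\nu$ and to $0$ for $d\ge4\nu$. Applying Lemma \ref{apriori}(iii) to $\zeta\eta$ gives
\begin{align}\label{e2}
\|\eta\|\lesssim\|\mathsf D^*\eta\|+\|\eta\|_{L^2(S)}.
\end{align}

On $\{d\ge2\nu\}$, both $a'$ and $1/a'$ are moderate, by \eqref{gradient} and Lemma \ref{apriori}. Consider an interval $I_j=a^{-1}[jw,(j+1)w]$ which meets $\{d\ge3\nu\}$. If $w$ is below a moderately small threshold, then $I_j\subset\{d\ge2\nu\}$ and $w\lesssim|I_j|\lesssim w$. The corresponding rectangles $R_{jk}=I_j\times[kw,(k+1)w]$ have disjoint interiors and cover $S$, and $\beta=1$ on them.

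Regard $\eta$ as a Euclidean vector valued function. Since $u$ lies in $Y(5)$, the number $(\Pi\eta)_{ijk}$ is the integral over $R_{jk}$ of the $i$-th component of $\eta$ against the weight $\chi(a(s)/w-j)\chi(t/w-k)$. This weight is nonnegative and bounded, and its mean on $R_{jk}$ is at least a moderately small number. The Poincar\'e inequality on each rectangle therefore gives
\begin{align}\label{e3}
\|\eta\|_{L^2(S)}\lesssim w\|\eta\|_{H^1}+w^{-1}|\Pi\eta|.
\end{align}
Choose $w$ moderately small so that, on combining \eqref{e1}--\eqref{e3}, the term $w\|\eta\|$ is absorbed. We obtain $\|\eta\|\lesssim\|\mathsf D^*\eta\|+|\Pi\eta|$, with a constant independent of $\kappa$. Now choose $\kappa$ moderately small so that $\|\mathsf R^*\eta\|$ is absorbed as well. This gives
\begin{align}
\|\eta\|\lesssim\|\mathsf D_u^*\eta\|+\kappa|\Pi\eta|.
\end{align}
By duality, every $f\in L^2$ equals $\mathsf L(\dot p,\xi)$ with $|\dot p|+\|\xi\|\lesssim\|f\|$. If $f\in H^1$, then elliptic regularity gives $\|\xi\|_{H^2}\lesssim\|f\|_{H^1}$.
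\end{proof}

Fix these values of $\nu,w,\kappa$. The pairs $(p,u)$ with $u$ nonconstant form a smooth manifold, of local dimension $m+\operatorname{ind}\mathsf D_u$. By Sard's theorem, almost every $p$ is \textbf{\emph{regular}}, meaning that $\mathsf D_u$ is onto for all $p$-trajectories.

\subsection{Covering the universal moduli space}
Let $n(p)$ be the number of $p$-trajectories of index $1$, up to translation.
\begin{theorem}\label{count}
The integral of $n(p)$ over $(-1,1)^m$ is at most $\exp(\mu_*)$ for a moderate number $\mu_*$.
\end{theorem}
\begin{proof}
Let $s_-(u)$ and $s_+(u)$ be the first and last active times of $u$. For an integer $T\ge1$, let $\cM_T$ be the set of pairs $(p,u)$, with $u$ of index $1$, such that
\begin{align}
0\le s_-(u)\le1,\qquad T-1\le s_+(u)<T.
\end{align}
We use the distance $(|p-p'|^2+\|u-u'\|_{H^2}^2)^{1/2}$, which is infinite when the asymptotic orbits differ. Below, $\mu_1,\mu_2,\mu_3$ denote moderate numbers independent of $T$.

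\step1{Charts}
Fix $(p_0,u_0)\in\cM_T$. In the exponential chart at $u_0$, equation \eqref{floer} reads $\mathcal F(p,\xi)=0$, where $\mathcal F$ maps a ball of moderately small radius in $\bR^m\oplus H^2$ to $H^1$. Its first two derivatives are moderate. For the left side of \eqref{floer}, this follows from Lemma \ref{apriori}(i) and Sobolev multiplication. For the right side, note that the functions $s\mapsto\cA(u_s)$ and $s\mapsto\beta(u_s)$ depend smoothly on $\xi\in H^2$ as elements of $H^1_{\rm loc}(\bR)$, with moderate bounds. Only the times with $d((u_0)_s)\ge\nu/2$ contribute, and these have moderate measure.

Apply Proposition \ref{surjective} and the implicit function theorem. We obtain a moderately small $\varrho$, independent of $(p_0,u_0)$ and $T$, with the following properties. The solutions within distance $\varrho$ of $(p_0,u_0)$ lie on the graph of a smooth $1$-Lipschitz map over a ball of radius $\le1$ in $\ker\mathsf L\cong\bR^{m+1}$. Along this graph, $d\mathcal F$ has a right inverse of moderate norm. The graph has $(m+1)$-dimensional volume at most $4^{m+1}$.

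\step2{Number of charts}
We claim that $\cM_T$ is covered by at most $(T+1)^{\mu_1}$ sets of diameter $\le\varrho$. By Lemma \ref{apriori}(iv), there is a moderate $T_0$ with the following property. On the times at distance $\ge T_0$ from the active times, the total $H^2$ distance from $u$ to its nearest orbits is at most $\varrho/10$. By Lemma \ref{apriori}(ii), the remaining times lie in a moderate number of intervals $[i,i+1]$, with $i\in\bZ$ and $|i|\le T+T_0+1$. Record the following data:
\begin{enumerate}[(a)]
\item this collection of intervals;
\item the nearest orbit on each component of its complement;
\item the restriction of $u$ to these intervals, up to $\varrho/10$ in $H^2$;
\item the parameter $p$, up to $\varrho/10$.
\end{enumerate}
The logarithm of the number of choices is $\lesssim\log(T+1)$ in (a). It is moderate in (b) because $\log|\cO|\le CL$, and in (d) because $m$ is moderate. In (c), it suffices to record the $2$-jet of $u$, with moderately small error, at the points of a grid of moderately small mesh. Indeed, $\|u\|_{C^3}$ is moderate. The domain is $2$-dimensional, so the grid has a moderate number of points, and $\dim Y$ only multiplies the logarithm by a constant. Two pairs with the same data are at distance $\le\varrho$, which proves the claim.

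\step3{Long trajectories have small Jacobian}
On a graph from Step 1, let $\pi$ be the projection $(p,\xi)\mapsto p$. Its coarea Jacobian is the product of the $m$ largest singular values of $d\pi$, each of which is at most $1$. We claim that at points of $\cM_T$,
\begin{align}\label{jac}
\operatorname{Jac}\pi\le\mu_2e^{-T/\mu_2}.
\end{align}
By enlarging $\mu_2$, we may assume that $T$ exceeds any given moderate number. By Lemma \ref{apriori}(ii), there is then an interval of inactive times between $s_-$ and $s_+$ of length at least $T/\mu_3$. Let $\zeta(s)$ decrease from $1$ to $0$ on a unit interval at its middle, and put
\begin{align}
\xi_-=\zeta\,\partial_su,\qquad\xi_+=(1-\zeta)\,\partial_su.
\end{align}
Since $\mathsf D_u\partial_su=0$, we have $\mathsf D_u\xi_\mp=\pm\zeta'\partial_su$. By Lemma \ref{apriori}(iv), the $H^1$ norm of this section satisfies a bound of the form \eqref{jac}, and so does the inner product of $\xi_-$ and $\xi_+$. On the other hand, each $\xi_\pm$ has at least moderately small norm, by \eqref{gradient} applied near $s_\pm$.

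Transfer $(0,\xi_\pm)$ to the chart, and correct them using the right inverse of $d\mathcal F$. We obtain a tangent $2$-plane to the graph on which the norm of $d\pi$ satisfies a bound of the form \eqref{jac}. The tangent space has dimension $m+1$, so the $m$-th singular value of $d\pi$ satisfies the same bound. This proves \eqref{jac}.

\step4{Integration}
For each trajectory of index $1$, its translates with $0\le s_-\le1$ form an arc in a fibre of $\bigcup_T\cM_T\to(-1,1)^m$. The length of this arc is $\|\partial_su\|_{H^2}$, which is at least moderately small. Different trajectories give disjoint arcs, and lengths in the charts agree with these lengths up to a moderate factor. The coarea formula in each chart now gives
\begin{align}
\int n(p)\,dp\ \lesssim\ \sum_{T\ge1}(T+1)^{\mu_1}\cdot4^{m+1}\cdot\mu_2e^{-T/\mu_2}.
\end{align}
The logarithm of the right side is $O(m+(\mu_1+1)\log(2\mu_1\mu_2))$, which is moderate.
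\end{proof}

\subsection{Comparison with the Floer complex}
\begin{proposition}\label{comparison}
For regular $p$, the signed count of $p$-trajectories of index $1$ is a differential on the free abelian group generated by the orbits of action $<b$. The homology of this differential is $\HF^{<b}(G+K)$.
\end{proposition}
\begin{proof}
We check the inputs of the usual construction \cite{Sal}. The action increases along trajectories, and the bootstrapping in Appendix \ref{apriori-appx} bounds all derivatives. This gives compactness up to breaking. The extra term in \eqref{floer} is local in $s$ and vanishes near the orbits. Hence exponential convergence, pregluing and the splicing of right inverses are exactly as for Floer's equation. Finally, $\mathsf D_u$ is a compact perturbation of $\mathsf D$, supported away from the necks, so the coherent orientations of \cite{FH} apply. Thus, the count is a differential.

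Choose a regular $t$-dependent almost complex structure $J'$ for $G+K$, arbitrarily close to $J$ and equal to it outside $Y(4)$ \cite{FHS,DS}. Consider the continuation equation
\begin{align}\label{cont}
\partial_su+J_{s,t}(\partial_tu-Z_t(u))=\beta(u_s)\,V_s(\cA(u_s),t,u),
\end{align}
where $(J_{s,t},V_s)$ equals $(J,V_p)$ for $s\le0$ and $(J',0)$ for $s\ge1$. We take $J_{s,t}$ close to $J$ and equal to it outside $Y(4)$, and we require $V_s$ to satisfy the same size and support conditions as $V_p$. As in Appendix \ref{apriori-appx}, solutions lie in $Y(5)$ and have bounded derivatives, and the action strictly increases from one end of a nonconstant solution to the other. Constant solutions are regular, since their linearizations are close to the invertible operators $\partial_s+\mathsf A_x$.

We check that nonconstant solutions are regular for generic data. Let $\eta$ annihilate the image of the universal linearization. If $\beta(u_s)>0$ for some $s\in(0,1)$, then varying $V_s$ shows that $\eta$ vanishes on a band $I\times[0,1]$. Otherwise, $u$ stays near an orbit for $0\le s\le1$ and solves an ordinary continuation equation there. In that case $\partial_su$ does not vanish identically on this band, since unique continuation near the orbit would make $u$ constant. Its zeros in the band are thus isolated, and varying $J_{s,t}$ again shows that $\eta$ vanishes on a band.

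In a unitary trivialization, $\eta$ satisfies $\|\partial_s\eta-i\partial_t\eta\|_{L^2}\le C'\|\eta\|_{L^2}$ at each time $s$, for some constant $C'$. The uniqueness theorem of Agmon and Nirenberg \cite{AN} states that a solution of such an inequality which vanishes at one time vanishes identically. So $\eta=0$.

Counting solutions of \eqref{cont} of index $0$ now gives a chain map. It is triangular with respect to the action, with diagonal entries $\pm1$, and so it is an isomorphism.
\end{proof}

\section{Proofs of the main results}\label{last}
\subsection{Proof of Theorem \ref{main}}
Given $\varepsilon$, choose $\epsilon$ so that $h'+\epsilon\le h+\varepsilon/4$. This fixes $H$ and $c_0$. Next choose $q\ge3$ with $4nc_0/q\le\varepsilon/4$. By Definition \ref{moderate}, the number in Theorem \ref{count} satisfies
\begin{align}
\mu_*\le P^{c_*}=e^{c_*L/M}
\end{align}
for large $L$, with $c_*$ independent of $M$. Choose a multiple $M$ of $q$ with $c_*/M\le\varepsilon$ and $1/M\le\varepsilon/4$.

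Increasing $L$ by less than $P^{-1}$, we may assume that neither $L$ nor $(1+\epsilon)L$ is a Reeb period. Choose $\delta'\in[3P^{-1},4P^{-1}]$ so that $L+\delta'$ is not a period, and choose $b\in[b_0+P^{-1},b_0+2P^{-1}]$ which is not the action of an orbit. We have $|K|\le P^{-2}$ and $a_L(L+\delta')\ge b_0+\delta'$. So there are continuation maps
\begin{align}
\HF^{<a_L(L)}(G)\to\HF^{<b}(G+K)\to\HF^{<a_L(L+\delta')}(G)
\end{align}
whose composition is the natural map. By \eqref{SH-HF}, this is the map $\SH^{<L}\to\SH^{<L+\delta'}$.

By Theorem \ref{count}, there is a regular $p$ with $n(p)\le\exp(e^{\varepsilon L})$. Let $(C,\partial)$ be the complex of Proposition \ref{comparison}. It is an $(L,e^{-cL})$-model for the original value of $L$, with $c=1/(2M)$. Its rank is at most $e^{(h+\varepsilon)L}$ by \eqref{orbit-count}. This proves (i) and (ii).

The passage to torsion is a standard determinant estimate; compare \cite{BGS}. Since $C/\ker\partial$ is free, $H(C,\partial)$ and $C/\partial C$ have the same torsion subgroup. Its order divides any nonzero minor of $\partial$ of maximal size. Each column of $\partial$ has norm at most $\exp(e^{\varepsilon L})$. Hadamard's inequality therefore gives
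\begin{align}
\log|\mathrm{Tor}\,H(C,\partial)|\le e^{(h+\varepsilon)L}\cdot e^{\varepsilon L}.
\end{align}
The torsion of $\SH^{<L}$ maps into the torsion of $H(C,\partial)$. Hence $\log t(L,\delta)\le e^{(h+2\varepsilon)L}$ whenever $\delta\ge e^{-cL}$. As $\varepsilon$ is arbitrary, \eqref{main-ineq} follows.\qed

\subsection{Proof of Theorem \ref{examples}}
We use Viterbo's theorem in its filtered form. For a closed spin Riemannian manifold $Q$, there is an isomorphism $\SH^{<L}(D^*Q)\cong H_*(\mathcal L^{<L}Q;\bZ)$, compatible with increasing $L$, where $\mathcal L^{<L}Q$ is the space of free loops of length $<L$. See \cite{SW,AS,Abo}, and \cite{CHO} for the length filtration.

\medskip\noindent(i) The manifold $Q=\Sigma\times\bR P^3$ is spin. Its geodesic flow has entropy $1$, since the speeds in the two factors are conserved and the flow of $\bR P^3$ is periodic. By the prime geodesic theorem \cite{Hub}, for large $L$ at least $ce^L/L$ free homotopy classes in $\Sigma$ contain a geodesic $\gamma$ of length $<L$. For each such class, the map $y\mapsto(\gamma,y)$ sends $\bR P^3$ into $\mathcal L^{<L}Q$. It has a left inverse defined on the whole corresponding component of $\mathcal LQ$, given by evaluation and projection. Each of these components therefore contributes a copy of $\bZ/2$ which survives in $H_1(\mathcal LQ)$. Thus, $\log t(L,\delta)\ge c'e^L/L$ for every $\delta$.

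\medskip\noindent(ii) Let $\mathbf A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\theta^{\pm1}$, where $\theta>1$. The group $\Delta_k=\bZ^2/(\mathbf A^k-1)\bZ^2$ has order $\theta^k+\theta^{-k}-2$. One of its two standard generators has order at least $|\Delta_k|^{1/2}$. On $\bZ^6=(\bZ^2)^3$, consider the commuting automorphisms
\begin{align}
\mathbf S(x,y,z)=(\mathbf Ax,\mathbf Ay,z),\qquad\mathbf U(x,y,z)=(x+y,y,\mathbf Az).
\end{align}
Let $\Gamma=\bZ^6\rtimes\bZ^2$ act on $\bR^6\times\bR^2$ by
\begin{align}
(v;i,j)\cdot(\xi,s,t)=(\mathbf S^i\mathbf U^j\xi+v,\,s+i,\,t+j),
\end{align}
and let $Q$ be the quotient. The matrices $\mathbf S$ and $\mathbf U$ have commuting real logarithms. So $Q$ is the quotient of a Lie group $\bR^6\rtimes\bR^2$ by a lattice. It is closed, aspherical and parallelizable, and in particular spin.

Given $k$, let $e$ be a standard basis vector of $\bZ^2$ whose order $N$ in $\Delta_k$ is at least $|\Delta_k|^{1/2}$. Put $g=((0,e,0);k,0)\in\Gamma$. The component $\mathcal L_gQ$ of the loop space has fundamental group the centralizer $\Gamma^g$. An element $((v_1,v_2,v_3);i,j)$ commutes with $g$ if and only if
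\begin{align}\label{centralizer}
(\mathbf A^k-1)v_1=j\mathbf A^ie,\qquad(\mathbf A^k-1)v_2=\mathbf A^ie-e.
\end{align}
The first equation forces $N\mid j$. We therefore have a homomorphism
\begin{align}\label{retraction}
\Gamma^g\to\bZ^2\rtimes_{\mathbf A^N}\bZ,\qquad((v_1,v_2,v_3);i,j)\mapsto(v_3,j/N).
\end{align}
It has a section, whose image $\Gamma'$ is generated by the elements $((0,0,v_3);0,0)$ and the element $((N(\mathbf A^k-1)^{-1}e,0,0);0,N)$.

We realize this section by short loops. Put $y_0=(1-\mathbf A^k)^{-1}e$. For $(z,t)\in\bR^2\times\bR$, the element $g$ carries the initial point of the path
\begin{align}
[0,k]\ni s\mapsto((0,y_0,z),s,t)
\end{align}
to its final point. So the path projects to a loop in $\mathcal L_gQ$. This loop has length less than $Ck$, with $C$ depending only on the metric, because $\partial_s$ descends to a vector field on $Q$. The group $\Gamma'$ preserves this family of paths, and the quotient of the parameter space is the mapping torus $B_N$ of $\mathbf A^N$ on $T^2$. We obtain a map $B_N\to\mathcal L_g^{<Ck}Q$ which induces the above section on fundamental groups.

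By \eqref{retraction}, the group $H_1(B_N)=\Delta_N\oplus\bZ$ injects into $H_1(\mathcal LQ)$. It contains a torsion element of order at least $|\Delta_N|^{1/2}$. For large $k$, this is at least $\theta^{N/3}$, and $N\ge\theta^{k/3}$. Taking $k=\lfloor L/C\rfloor$ completes the proof.\qed

\begin{remark}
In example (ii), the determinant estimate shows that every $(L,\delta)$-model of rank $R$ and size $S$ satisfies $R\log S\ge e^{cL}$. This remains true if one retains only the single free homotopy class of $g$. Any model for that class whose rank is subexponential in $L$ therefore has a doubly exponential coefficient.
\end{remark}

\appendix
\section{Proofs of \emph{a priori} estimates}\label{apriori-appx}
We prove Lemma \ref{apriori}. Let $f$ denote the right side of \eqref{floer}. It has the form $\Theta(d(s)^2,a(s),t,u)$, and we require $\kappa$ to be so small that $\|\Theta\|_{C^5}\le1$ and $|f|\le\nu/(4\mu)$.

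\subsection{Monotonicity of the action}
Consider the first component $u_1$ on the cylinder $\bR\times\bR/M\bZ$. Where $r(u_1)>4$, the Hamiltonian $K$ vanishes and $H$ is affine in $r$. Applying $dr$ and $\lambda$ to the equation for $u_1$ and differentiating, we get
\begin{align}\label{laplace}
\Delta(r\circ u_1)=|\partial_su_1|^2+O\big(|\nabla f|+|f|(\ell+|du|)\big)
\end{align}
in this region. Since $f$ vanishes where $r(u_1)>6$, the maximum principle shows that $u$ lies in $Y(6)$.

We have $a'=\|\nabla\cA\|_{L^2}^2+\langle\nabla\cA,f\rangle_{L^2}$. Wherever $f\ne0$, we have $d\ge\nu$ and $a\le b_0+1$, so that $\|\nabla\cA\|_{L^2}\ge\nu/\mu$ by \eqref{gradient}. This proves the inequality in (ii). In particular, $-1\le a(s)<b$ for all $s$.

\subsection{Derivative bounds}
After rescaling the domain by $\ell$, the equation gives $|\partial_su+J\partial_tu|\le C$. By exactness, every closed curve $\gamma$ of length $l$ in $Y(6)$ satisfies $|\int\gamma^*\lambda|\le C\min\{l,l^2\}$. Let $E(\tau)$ be the integral of $|du|^2$ over a disc of radius $\tau\le1$ with arbitrary centre. By Stokes' theorem and the Cauchy--Schwarz inequality,
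\begin{align}
E(\tau)\le C\sqrt{E'(\tau)}+C,\qquad E(\tau)\le C\tau E'(\tau)+C\tau^2.
\end{align}
The first inequality gives $E(\frac12)\le C$, since otherwise $E$ would blow up before $\tau=1$. The second then gives $E(\tau)\le C\tau^{1/C}$. By Morrey's lemma, $u$ satisfies a uniform H\"older bound. The linear $L^k$ estimates for a Cauchy--Riemann operator with continuous coefficients now bound $u$ locally in $W^{1,k}$, for every fixed $k<\infty$. Undoing the rescaling costs a power of $\ell$.

Suppose that $u$ has moderate local $W^{j,k}$ norms for all finite $k$. Then so do $d(s)^2$, on the set where $d\le4\nu$, and $a(s)$. For the latter we use
\begin{align}
a'(s)=\int_0^1\omega(\partial_su,\partial_tu-Z_t(u))\,dt.
\end{align}
Hence $f$ has moderate $W^{j,k}$ norms, and elliptic regularity bounds $u$ in $W^{j+1,k}$. Each new bound is a polynomial in the previous ones and in the norms of $G+K$, of degree independent of $\dim Y$. Four such steps give a moderate $C^4$ bound, independent of $\nu,w,\kappa$.

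\subsection{Estimates near an orbit}
Suppose $d(s)\le4\nu$, and let $x$ be the nearest orbit. Interpolation on the circle bounds $\|u_s-x\|_{C^1}$ by a moderate multiple of a fixed positive power of $\nu$. The equation then gives such a bound for $\partial_su$. We can thus choose $\nu$ moderately small so that $u_s$ lies in the interior of $Y(4)$ and, after parallel transport to $x$, the operator $\mathsf D^*$ is within $1/(10\mu)$ of $-\partial_s+\mathsf A_x$ as a map $H^1\to L^2$. For $H^1$ sections along $x$ on the whole cylinder, Proposition \ref{hamiltonian}(ii) gives
\begin{align}\label{model}
\|(\pm\partial_s+\mathsf A_x)\xi\|_{L^2}^2=\|\partial_s\xi\|_{L^2}^2+\|\mathsf A_x\xi\|_{L^2}^2\ge\mu^{-2}\|\xi\|_{H^1}^2.
\end{align}
This proves (iii).

On an interval of inactive times, write $u=\exp_x\xi$. Since $f=0$ there, a further moderate decrease of $\nu$ ensures that $|(\partial_s+\mathsf A_x)\xi|\le(|\xi|+|\nabla\xi|)/(10\mu)$. For a cutoff $\zeta(s)$ supported in this interval, \eqref{model} gives
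\begin{align}
\|\zeta\xi\|_{L^2}\le4\mu\|\zeta'\xi\|_{L^2}.
\end{align}
So the $L^2$ norm of $\xi$ on a subinterval is at most half its norm on the $8\mu$-neighbourhood of that subinterval, as long as this neighbourhood is inactive. Iterating, and interpolating with the $C^4$ bound, proves (iv).

\subsection{Active times and confinement}
Each time with $d\ge\nu/2$ is the centre of an interval of moderately small length on which $d\ge\nu/4$. By \eqref{gradient}, the action increases by at least a moderately small amount across this interval. The total increase is at most $b+1$. This proves the rest of (ii).

Finally, $u_s$ leaves $Y(4)$ only at active times. Each component of $\{r\circ u_1>4\}$ therefore lies over an interval of moderate length, say with centre $s_0$. On this component, \eqref{laplace} gives $\Delta(r\circ u_1)\ge-\kappa\mu''$, where $\mu''$ is moderate and independent of $\kappa$. Applying the maximum principle to $r\circ u_1+\kappa\mu''(s-s_0)^2$, we get $r\circ u_1-4\lesssim\kappa$. For $\kappa$ below a moderately small threshold, $u$ lies in $Y(5)$. This completes the proof of (i).\qed

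\section{Proof of the quantitative Sard lemma}\label{sard-appx}
We prove Lemma \ref{sard} by Yomdin's method of polynomial approximation \cite{Yom83}. Constants depend only on $D$ and $s$, and we may assume that $P$ is large.

Subdivide $I_7$ into cubes of side comparable to $\Lambda^{-5/(s-1)}$. There are
\begin{align}
N_0\le C\Lambda^{10D/(s-1)}
\end{align}
pairs $(I,I')$ of such cubes. For each pair, replace $f_1$ and $f_2$ by their Taylor polynomials of degree $s-1$ at the centres of $I$ and $I\times I'$. The errors in $C^1$ are at most $C\Lambda^{-4}$ on slightly enlarged cubes. Composing, we get a polynomial map $\tilde g$ of degree at most $s^2$ such that
\begin{align}\label{approx}
|g-\tilde g|+\|dg-d\tilde g\|\le C\Lambda^{-2}\le\frac1{2P}\qquad\text{on }I\cap f_1^{-1}(I').
\end{align}

Let $S$ be the set of values $\tilde g(y)$ of norm at most $3$, where $y\in I$ and the smallest singular value of $d\tilde g(y)$ is at most $2/P$. By semialgebraic choice in families \cite{vdD}, there is a semialgebraic map $v\mapsto y(v)$ on $S$, of bounded complexity, which selects such a point. At almost every $v\in S$ it is differentiable, with $d\tilde g\circ dy=1$, and so $\|dy\|\ge P/2$. Each component of $y$ is bounded, and has a bounded number of intervals of monotonicity on every line. By Fubini's theorem, $\int_S\|dy\|\le C$. Hence $S$ has measure at most $C/P$.

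A semialgebraic set of bounded complexity meets each line in a bounded number of intervals. Thickening $S$ in one coordinate direction at a time, we see that its $2/P$-neighbourhood also has measure at most $C/P$. By \eqref{approx}, every $v$ violating (a) lies in this neighbourhood for some pair $(I,I')$. These vectors therefore have measure at most $CN_0/P$.

Now let $\Omega$ be the set of $v$ in the unit ball which satisfy (a). At points of $U\cap g^{-1}(\Omega)$, the estimate \eqref{approx} gives $|\tilde g|\le2$ and $|\det dg|\le2^D|\det d\tilde g|$. By B\'ezout's theorem, $\tilde g$ has a bounded number of nondegenerate preimages of any point. Applying the area formula to $g$ and to each $\tilde g$, we get
\begin{align}
\int_\Omega|U\cap g^{-1}(v)|\,dv\le2^D\sum_{(I,I')}\int_{I\cap\{|\tilde g|\le2\}}|\det d\tilde g|\le CN_0.
\end{align}
By Markov's inequality, the vectors in $\Omega$ violating (b) have measure at most $CN_0/P$.\qed

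\addcontentsline{toc}{section}{References}
\begin{thebibliography}{CGGM26}
\bibitem[AS06]{AS} A.~Abbondandolo and M.~Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. \textbf{59} (2006), 254--316.
\bibitem[Abo15]{Abo} M.~Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, Eur. Math. Soc., 2015.
\bibitem[AN67]{AN} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.
\bibitem[Ani86]{Ani} D.~Anick, \emph{A loop space whose homology has torsion of all orders}, Pacific J. Math. \textbf{123} (1986), 257--262.
\bibitem[BGS16]{BGS} U.~Bader, T.~Gelander and R.~Sauer, \emph{Homology and homotopy complexity in negative curvature}, arXiv:1612.04871.
\bibitem[Buz97]{Buz} J.~Buzzi, \emph{Intrinsic ergodicity of smooth interval maps}, Israel J. Math. \textbf{100} (1997), 125--161.
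\bibitem[CHO23]{CHO} K.~Cieliebak, N.~Hingston and A.~Oancea, \emph{Loop coproduct in Morse and Floer homology}, J. Fixed Point Theory Appl. \textbf{25} (2023).
\bibitem[CGG24]{CGG} E.~\c Cineli, V.~Ginzburg and B.~G\"urel, \emph{Topological entropy of Hamiltonian diffeomorphisms: a persistence homology and Floer theory perspective}, Math. Z. \textbf{308} (2024).
\bibitem[CGGM24]{CGGM} E.~\c Cineli, V.~Ginzburg, B.~G\"urel and M.~Mazzucchelli, \emph{On the barcode entropy of Reeb flows}, arXiv:2401.01421.
\bibitem[CGGM26]{survey} E.~\c Cineli, V.~Ginzburg, B.~G\"urel and M.~Mazzucchelli, \emph{Topics in symplectic dynamics: barcode entropy}, arXiv:2605.25965.
\bibitem[Don96]{Don} S.~Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.
\bibitem[DS94]{DS} S.~Dostoglou and D.~Salamon, \emph{Self-dual instantons and holomorphic curves}, Ann. of Math. \textbf{139} (1994), 581--640.
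\bibitem[vdD98]{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.
\bibitem[EL75]{EL} P.~Erd\H os and L.~Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in: Infinite and finite sets, North-Holland, 1975, 609--627.
\bibitem[FLS23]{FLS} E.~Fender, S.~Lee and B.~Sohn, \emph{Barcode entropy for Reeb flows on contact manifolds with Liouville fillings}, arXiv:2305.04770.
\bibitem[FH93]{FH} A.~Floer and H.~Hofer, \emph{Coherent orientations for periodic orbit problems in symplectic geometry}, Math. Z. \textbf{212} (1993), 13--38.
\bibitem[FHS95]{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.
\bibitem[Gro87]{Gro} M.~Gromov, \emph{Entropy, homology and semialgebraic geometry}, Ast\'erisque \textbf{145--146} (1987), 225--240.
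\bibitem[Hub59]{Hub} H.~Huber, \emph{Zur analytischen Theorie hyperbolischer Raumformen und Bewegungsgruppen}, Math. Ann. \textbf{138} (1959), 1--26.
\bibitem[Iri26]{Iri} H.~Iritani, \emph{Convergence of Gromov--Witten potentials by localization}, arXiv:2611.41362.
\bibitem[MS11]{MS} L.~Macarini and F.~Schlenk, \emph{Positive topological entropy of Reeb flows on spherizations}, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011), 103--128.
\bibitem[McL26]{McL} M.~McLean, \emph{Bounds for genus zero Gromov--Witten invariants}, arXiv:2606.16997.
\bibitem[Sal99]{Sal} D.~Salamon, \emph{Lectures on Floer homology}, in: Symplectic geometry and topology, IAS/Park City Math. Ser. \textbf{7}, Amer. Math. Soc., 1999, 143--229.
\bibitem[SW06]{SW} D.~Salamon and J.~Weber, \emph{Floer homology and the heat flow}, Geom. Funct. Anal. \textbf{16} (2006), 1050--1138.
\bibitem[Sei15]{Sei} P.~Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. \textbf{25} (2015), 942--1007.
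\bibitem[Swa21]{Swa} M.~Swaminathan, \emph{Quantitative Gromov compactness}, arXiv preprint, April 2021.
\bibitem[Vit99]{Vit} C.~Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. \textbf{9} (1999), 985--1033.
\bibitem[Yom83]{Yom83} Y.~Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.
\bibitem[Yom87]{Yom87} Y.~Yomdin, \emph{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987), 285--300.
\end{thebibliography}
\end{document}
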